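\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\def\R{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fK}{f_{\rm Kurth}}
\newcommand{\rK}{\rho_{\rm Kurth}}
\newcommand{\eop}{{\hfill$\Box$}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A closed formula for steady states\\ bifurcating from the Kurth solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kunze and Ortega proved that the Kurth solution of the Vlasov-Poisson system
is a limit of weak static solutions with the same spatial density whose
squared angular momentum is cut off at a level $\Gamma\in [1-2^{-12}, 1[$.
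We give a short proof by writing down such solutions in closed form, for every
$\Gamma\in [7/8, 1[$. The infinite-dimensional continuum of equilibria and
the nearby time-periodic solutions are recovered as well.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}

A galaxy whose stars interact only through their mean gravitational field
is described by the Vlasov-Poisson system \cite{BT}. Global classical solutions
are provided by \cite{Pf,LP}, and \cite{Rein} surveys the steady states and their
stability. Oscillations about a steady state have been studied for the linearized
system, for instance in \cite{HRS}. For the nonlinear system the standard example
is due to Kurth \cite{Ku}: a ball of constant density which can either rest
or pulsate periodically.
\smallskip

\noindent
It is well known in astrophysics that a spherical density does not determine
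the distribution of velocities \cite{De}, and anisotropic models are often built as sums
of products of functions of the conserved quantities, see e.g.~\cite{JO}.
Models with a quadratic potential were considered in \cite{BZ}, and \cite{Ba} contains
a one-parameter family for the uniform ball in which all bound orbits are populated.
\smallskip

\noindent
The work closest to ours is that of Kunze and Ortega \cite{KO}. They showed that
the orbits of largest angular momentum can be removed from Kurth's ball, and the others
reweighted, without changing the density. From this they obtained an infinite-dimensional
continuum of equilibria. Their ansatz has one unknown function of the quantity $w$
in (\ref{wdef}) below. It leads to a functional equation, solved by a series
of holomorphic iterates, followed by an Abel integral equation. Positivity
then comes from Cauchy estimates.
\medskip

Here the same existence results are proved without solving any equation.
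We keep the dependence on $w$ explicit and put the free function into the angular
momentum. Lemma \ref{dens_lem} shows that, for a suitable two-term expression,
the density is uniform {\em whatever this function is}. It only remains to insert
a cut-off function and to check the sign of a quadratic polynomial.
\medskip

To fix the notation, the system for $f=f(t, x, v)\ge 0$, where $x, v\in\R^3$, is
\begin{gather}
   \partial_t f+v\cdot\nabla_x f-\nabla_x U_f\cdot\nabla_v f=0, \label{vlasov}
   \\ U_f(t, x)=-\int_{\R^3}\frac{\rho_f(t, y)}{|x-y|}\,dy,
   \qquad\rho_f(t, x)=\int_{\R^3} f(t, x, v)\,dv. \label{poisson}
\end{gather}
We write $L^1=L^1(\R^3\times\R^3)$ and
\begin{equation}\label{wdef}
   \beta=|x\wedge v|^2,\qquad w=1-|x|^2-|v|^2+\beta,
\end{equation}
and for $\Gamma\in\,]0, 1]$ we consider the subsets
\[ \Omega_\Gamma=\{w>0,\ \beta<\Gamma\},
   \qquad {\cal D}_\Gamma=\{0\le w\le 1,\ \beta\le\Gamma\} \]
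of $\R^3\times\R^3$. Kurth's steady state and its density, which has mass one, are
\[ \fK=\frac{3}{4\pi^3}\,\frac{1}{\sqrt{w}}\,{\bf 1}_{\Omega_1},
   \qquad\rK=\frac{3}{4\pi}\,{\bf 1}_{\{|x|\le 1\}}. \]
By Newton's theorem the potential $U$ of $\rK$ satisfies $\nabla U(x)=x$ for $|x|\le 1$.
The pulsations are obtained from a positive solution of
\begin{equation}\label{kep}
   \ddot{\phi}=-\phi^{-2}+\phi^{-3}
\end{equation}
through Kurth's transformation, which assigns to $f=f(x, v)$ the function
\begin{equation}\label{fphi}
   f^\phi(t, x, v)=f\Big(\frac{x}{\phi(t)},\,\phi(t)v-\dot{\phi}(t)x\Big).
\end{equation}
For $|\eps|<1$ let $\phi_\eps$ solve (\ref{kep}) with $\phi_\eps(0)=1$,
$\dot{\phi}_\eps(0)=\eps$, and put $T_\eps=2\pi(1-\eps^2)^{-3/2}$.
\medskip

We can now state the main theorem. Weak solutions are understood
as in Definition \ref{weak_def}.

\begin{theorem}\label{ex_thm}
Let $\Gamma\in [7/8, 1[$, $\delta=1-\Gamma$ and $z=\delta/(1-\beta)$. Define
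\begin{equation}\label{formula}
   f_\Gamma=\frac{1}{\Gamma^2}
   \Big[1-z^2+\frac{4wz}{(1-\beta)^2}\,(3z-2-\delta)\Big]\,\fK
   \quad\mbox{on }\Omega_\Gamma
\end{equation}
and $f_\Gamma=0$ elsewhere. Then $f_\Gamma\in L^1$ is a weak static solution.
Its essential support equals ${\cal D}_\Gamma\subset\{|x|\le 1, |v|\le 1\}$,
and $\rho_{f_\Gamma}=\rK$ a.e.
\end{theorem}

Sections \ref{supp_sect}--\ref{constr_sect} contain the proof.
The inequality which gives $f_\Gamma\ge 0$ also shows that the family branches off
from $\fK$, see Section \ref{lim_sect}.

\begin{theorem}\label{lim_thm}
For $\Gamma\in [7/8, 1[$ one has ${\|f_\Gamma-\fK\|}_{L^1}\le 8(1-\Gamma)/\Gamma$.
In particular, $f_\Gamma\to\fK$ in $L^1$ as $\Gamma\nearrow 1$.
\end{theorem}

The last two results follow from Kurth's transformation and from convexity.
These ideas are taken from \cite{KO}; proofs are included in
Sections \ref{per_sect} and \ref{cont_sect}.

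\begin{theorem}\label{per_thm}
Let $\Gamma\in [7/8, 1[$. If $\phi>0$ solves (\ref{kep}) on an open interval $I$,
then $f_\Gamma^\phi$ is a weak solution on $I$. For $\phi=\phi_\eps$, $|\eps|<1$,
it is defined on $\R$ and has the period $T_\eps$.
\end{theorem}

\begin{theorem}\label{cont_thm}
The closed convex hull ${\cal C}\subset L^1$ of $\{f_\Gamma: 7/8\le\Gamma<1\}$
is compact, connected and infinite-dimensional, and it contains $\fK$.
Every $f\in {\cal C}$ is a weak static solution with $\rho_f=\rK$.
For $0<|\eps|<1$ the $f^{\phi_\eps}$ are non-static $T_\eps$-periodic weak solutions,
and $\sup_t {\|f^{\phi_\eps}(t)-f\|}_{L^1}\to 0$ as $\eps\to 0$.
\end{theorem}

\begin{remark}
{\rm These are the assertions of \cite[Theorems 1.2, 1.4, 1.5, 1.6]{KO},
where $\Gamma\ge 1-2^{-12}$ is assumed and the proof of convergence gives the rate
$(1-\Gamma)^{1/6}$. The solutions themselves are different. Those of \cite{KO}
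blow up along the interior hypersurface $\{w=1-\Gamma\}$; this is described in
\cite[Corollary 1.3]{KO} and used there for linear independence.
The function (\ref{formula}) is smooth in $\Omega_\Gamma$ and has no such singularity,
and we read off linear independence from the supports.}
\end{remark}

Our notion of solution is the one from \cite[Definition 1.7]{KO}.

\begin{definition}[weak solution]\label{weak_def}
Let $I\subset\R$ be an open interval. A continuous map $f: I\to L^1$ with $f\ge 0$
is a weak solution, provided that
\begin{itemize}
\item[(a)] for $t$ in any compact $J\subset I$, the essential supports
of the $f(t)$ lie in a common compact set;
\item[(b)] $\rho_f\in L^\infty(J\times\R^3)$ for all such $J$;
\item[(c)] for all $\varphi\in C_c^\infty(I\times\R^3\times\R^3)$,
\begin{equation}\label{weak}
   \int_I\iint f\,\big(\partial_t\varphi+v\cdot\nabla_x\varphi
   -\nabla_x U_f\cdot\nabla_v\varphi\big)\,dx\,dv\,dt=0.
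\end{equation}
\end{itemize}
It is static if it does not depend on $t$. Then it is enough to test
with $\varphi\in C_c^\infty(\R^3\times\R^3)$, omitting the integral over $I$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The support}
\label{supp_sect}

\begin{lemma}\label{supp_lem}
\begin{itemize}
\item[(a)] If $w\ge 0$ and $\beta\le 1$, then $|x|\le 1$, $|v|\le 1$
and $w\le (1-\sqrt{\beta})^2$.
\item[(b)] For $\Gamma\in\,]0, 1]$ the closure of the open set $\Omega_\Gamma$
is ${\cal D}_\Gamma$.
\end{itemize}
\end{lemma}
{\bf Proof\,:} (a) The numbers $1-|x|^2$ and $1-|v|^2$ have the sum $w+1-\beta\ge 0$
and the product $w+(x\cdot v)^2\ge 0$, so both are non-negative.
The bound on $w$ follows from $|x|^2+|v|^2\ge 2|x||v|\ge 2\sqrt{\beta}$.

(b) The set ${\cal D}_\Gamma$ is closed, and it contains $\Omega_\Gamma$ by (a).
If $(x, v)\in {\cal D}_\Gamma$ and $0<c<1$, then $|x|^2+|v|^2\le 1+\beta$ gives
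\[ w(cx, cv)\ge (1-c^2)(1-c^2\beta)>0,\qquad\beta(cx, cv)=c^4\beta<\Gamma. \]
Hence $(cx, cv)\in\Omega_\Gamma$, and we let $c\nearrow 1$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An identity for the density}
\label{dens_sect}

Primes denote derivatives with respect to $\beta$.
In this section no sign condition is imposed.

\begin{lemma}\label{dens_lem}
Let $\eta\in C^1([0, 1])$ be piecewise $C^2$, and put
\[ F_\eta=\big(a(\beta)+2w\,b(\beta)\big)\,\fK,\qquad\mbox{where}\quad
   a=-\big((1-\beta)\eta\big)',\quad b=(\beta\eta)''. \]
Then $F_\eta\in L^1$ and $\rho_{F_\eta}=\eta(0)\,\rK$ a.e.
\end{lemma}
{\bf Proof\,:} By Lemma \ref{supp_lem}(a), $F_\eta$ vanishes for $|x|>1$.
Fix $x$ with $s=|x|^2\in\,]0, 1[$ and write $v=p\,x/|x|+v_\perp$ with $v_\perp\perp x$.
Then $\beta=s|v_\perp|^2$. After integrating over the direction of $v_\perp$
we have the familiar relations (cf.~\cite{K})
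\[ dv=\frac{\pi}{s}\,dp\,d\beta,\qquad w=m-p^2,\qquad m=\frac{1-s}{s}\,(s-\beta). \]
Thus $(x, v)\in\Omega_1$ if and only if $\beta<s$ and $p^2<m$.
We integrate over $p$ first. Since
\[ \int_{p^2<m}\frac{dp}{\sqrt{m-p^2}}=\pi,
   \qquad\int_{p^2<m} 2\sqrt{m-p^2}\,dp=\pi m, \]
and since $a$ and $b$ are bounded, $\int |F_\eta|\,dv$ is bounded in $x$ and
\[ \rho_{F_\eta}(x)=\frac{3}{4\pi s}\bigg[\int_0^s a(\beta)\,d\beta
   +\frac{1-s}{s}\int_0^s (s-\beta)\,b(\beta)\,d\beta\bigg]. \]
The first integral equals $\eta(0)-(1-s)\eta(s)$. By Taylor's formula for $\beta\eta$,
the second equals $s\eta(s)-s\eta(0)$. The terms with $\eta(s)$ cancel,
and the bracket is $s\eta(0)$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The steady states $f_\Gamma$: Proof of Theorem \ref{ex_thm}}
\label{constr_sect}

The choice $\eta=1$ gives $F_\eta=\fK$. We therefore look for a $C^1$-function
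with $\eta(0)=1$ that vanishes on $[\Gamma, 1]$ and tends to $1$ as $\Gamma\nearrow 1$.
We take
\[ \eta(\beta)=\frac{1}{\Gamma^2}\Big(\frac{\Gamma-\beta}{1-\beta}\Big)^2
   =\frac{(1-z)^2}{\Gamma^2}\quad\mbox{for }\beta<\Gamma,
   \qquad\eta(\beta)=0\quad\mbox{for }\beta\ge\Gamma. \]
For $\beta<\Gamma$, the relations $z'=z/(1-\beta)$ and $b=\eta''+a'$ yield
\[ \Gamma^2 a=1-z^2,\qquad
   \Gamma^2 b=\frac{2z(3z-2)}{(1-\beta)^2}-\frac{2z^2}{1-\beta}
   =\frac{2z(3z-2-\delta)}{(1-\beta)^2}. \]
So $F_\eta=f_\Gamma$ a.e., and Lemma \ref{dens_lem} shows that
\begin{equation}\label{rho}
   f_\Gamma\in L^1,\qquad\rho_{f_\Gamma}=\rK\quad\mbox{a.e.}
\end{equation}

\begin{lemma}\label{pos_lem}
If $\Gamma\in [7/8, 1[$, then $0<f_\Gamma\le (1+4\delta/\Gamma)\,\fK$ on $\Omega_\Gamma$.
\end{lemma}
{\bf Proof\,:} On $\Omega_\Gamma$ we have $0<z<1$, and the bracket in (\ref{formula}) is
\[ P(\lambda)=1-z^2+\lambda\,(3z-2-\delta)\qquad\mbox{at}\quad
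   \lambda=\frac{4wz}{(1-\beta)^2}. \]
By Lemma \ref{supp_lem}(a) and $0\le\beta<1$,
\[ 0<\lambda\le\frac{4z}{(1+\sqrt{\beta})^2}\le\frac{4z}{1+3\beta}
   \le z(4-3\beta)=z+3\delta. \]
As $P$ is affine, $P(\lambda)$ lies between
\[ P(0)=1-z^2\qquad\mbox{and}\qquad P(z+3\delta)=\Gamma(1+3\delta)-2(1-z)(z+4\delta). \]
Neither value exceeds $\Gamma(1+3\delta)$, because this number is at least $1$.
The first value is positive. So is the second, since
$2(1-z)(z+4\delta)\le\frac{1}{2}(1+4\delta)^2$ and $\delta\le\frac18$ imply
\[ P(z+3\delta)\ge\tfrac{1}{2}-2\delta-11\delta^2\ge\tfrac{5}{64}. \]
Hence $0<P(\lambda)/\Gamma^2\le (1+3\delta)/\Gamma=1+4\delta/\Gamma$.
\eop

\noindent
{\bf Proof of Theorem \ref{ex_thm}\,:} The function $f_\Gamma$ is positive
on the open set $\Omega_\Gamma$ and zero elsewhere. By Lemma \ref{supp_lem}
its essential support is ${\cal D}_\Gamma\subset\{|x|\le 1, |v|\le 1\}$.
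In view of (\ref{rho}), only the Vlasov equation is left. The rotations
\[ \Lambda_\tau(x, v)=(x\cos\tau+v\sin\tau,\,-x\sin\tau+v\cos\tau) \]
preserve Lebesgue measure, $|x|^2+|v|^2$ and $x\wedge v$, and therefore also $f_\Gamma$.
Thus for $\varphi\in C_c^\infty(\R^3\times\R^3)$ the integral
$\iint f_\Gamma\,(\varphi\circ\Lambda_\tau)\,dx\,dv$ does not depend on $\tau$.
Differentiation at $\tau=0$ gives
\[ \iint f_\Gamma\,(v\cdot\nabla_x\varphi-x\cdot\nabla_v\varphi)\,dx\,dv=0. \]
This is the required equation, since $\nabla U_{f_\Gamma}(x)=x$ for $|x|\le 1$
by (\ref{rho}).
\eop

\begin{remark}
{\rm We have not optimized the constant $7/8$, but some restriction is necessary.
If a weak static solution $f$ with density $\rK$ is supported in ${\cal D}_\Gamma$,
then a test function equal to $x\cdot v$ near ${\cal D}_\Gamma$ shows that
$\iint |v|^2 f=\iint |x|^2 f=3/5$. As $|x|^2+|v|^2\le 1+\Gamma$ on ${\cal D}_\Gamma$,
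this forces $\Gamma\ge 1/5$.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convergence to $\fK$: Proof of Theorem \ref{lim_thm}}
\label{lim_sect}

Both $f_\Gamma$ and $\fK$ have integral one, and
$f_\Gamma-\fK\le (4\delta/\Gamma)\fK$ everywhere by Lemma \ref{pos_lem}. Therefore
\[ {\|f_\Gamma-\fK\|}_{L^1}=2\iint {(f_\Gamma-\fK)}_+\,dx\,dv
   \le\frac{8\delta}{\Gamma}, \]
which is the assertion.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Periodic solutions: Proof of Theorem \ref{per_thm}}
\label{per_sect}

Consider
\[ {\cal S}=\{f\in L^1:\ f\ge 0,\ \rho_f=\rK,\
   f\circ\Lambda_\tau=f\mbox{ for all }\tau\in\R\}. \]
This set is closed and convex, because $f\mapsto\rho_f$ and $f\mapsto f\circ\Lambda_\tau$
are bounded linear maps between $L^1$-spaces. Its elements vanish a.e.~for $|x|>1$,
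and hence (take $\tau=\pi/2$) also for $|v|>1$. We have seen that $f_\Gamma\in {\cal S}$,
so Theorem \ref{per_thm} is a special case of the following version
of \cite[Proposition 10.2]{KO}.

\begin{proposition}\label{per_prop} Let $f\in {\cal S}$.
\begin{itemize}
\item[(a)] If $\phi>0$ solves (\ref{kep}) on $I$, then $f^\phi$ is a weak solution on $I$.
In particular ($\phi=1$), $f$ is a weak static solution.
\item[(b)] For $0<|\eps|<1$ the solution $f^{\phi_\eps}$ is defined on $\R$,
$T_\eps$-periodic and not static. Moreover,
$\sup_t {\|f^{\phi_\eps}(t)-f\|}_{L^1}\to 0$ as $\eps\to 0$.
\end{itemize}
\end{proposition}
{\bf Proof\,:} (a) The map
\begin{equation}\label{cont}
   {\rm SL}(6, \R)\ni M\mapsto f\circ M\in L^1
\end{equation}
is continuous for every $f\in L^1$. Indeed, for $f\in C_c$ this is dominated convergence,
and the general case follows by density, since composition with $M$ is an isometry.
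The substitution in (\ref{fphi}) has determinant one, so $t\mapsto f^\phi(t)$ is continuous.
Furthermore, $f^\phi(t)$ is supported in $\{|x|\le\phi,\ |v|\le\phi^{-1}+|\dot{\phi}|\}$
and has the density $\phi^{-3}\rK(x/\phi)$. This gives (a) and (b) of
Definition \ref{weak_def}, and also $\nabla_x U_{f^\phi}=x/\phi^3$ on the support.

To verify (\ref{weak}), choose $\tau(t)$ with $\dot{\tau}=\phi^{-2}$.
For $(y, u)\in\R^3\times\R^3$ put
\[ (Y, W)=\Lambda_{\tau(t)}(y, u),\qquad X=\phi Y,\qquad V=\phi^{-1}W+\dot{\phi}\,Y. \]
From $\dot{Y}=\phi^{-2}W$, $\dot{W}=-\phi^{-2}Y$ and (\ref{kep}) we get
\[ \dot{X}=V,\qquad\dot{V}=(\ddot{\phi}-\phi^{-3})\,Y=-X/\phi^3. \]
At fixed $t$ the linear map $(y, u)\mapsto (X, V)$ has determinant one,
and $f^\phi(t, X, V)=f(Y, W)=f(y, u)$ a.e. In these variables the left-hand side
of (\ref{weak}) becomes
\[ \iint f(y, u)\int_I\frac{d}{dt}\,\varphi(t, X, V)\,dt\,dy\,du=0. \]

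(b) Equation (\ref{kep}) is the radial Kepler equation, and differentiation confirms
the classical parametrization
\[ t-t_0=\frac{\theta-\eps\sin\theta}{(1-\eps^2)^{3/2}},\qquad
   \phi_\eps=\frac{1-\eps\cos\theta}{1-\eps^2},\qquad
   \dot{\phi}_\eps=\frac{\eps\sqrt{1-\eps^2}\,\sin\theta}{1-\eps\cos\theta},
   \qquad\theta\in\R, \]
where $t_0$ is such that $t=0$ at $\theta=\arccos\eps$. Hence $\phi_\eps$
and $f^{\phi_\eps}$ have the period $T_\eps$. The density is supported in a ball
of non-constant radius $\phi_\eps(t)$, so the solution is not static.
Finally, $(\phi_\eps, \dot{\phi}_\eps)\to (1, 0)$ uniformly as $\eps\to 0$,
and (\ref{cont}) is continuous at the identity.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The continuum of equilibria: Proof of Theorem \ref{cont_thm}}
\label{cont_sect}

Since ${\cal S}$ is closed and convex, we have ${\cal C}\subset {\cal S}$,
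and Proposition \ref{per_prop} applies to every $f\in {\cal C}$.

Put $f_1=\fK$. The curve $[7/8, 1]\ni\Gamma\mapsto f_\Gamma\in L^1$ is continuous.
At $\Gamma_0=1$ this is Theorem \ref{lim_thm}. At $\Gamma_0<1$ we have pointwise
convergence off the null set $\{\beta=\Gamma_0\}$, with the majorant $2\fK$
from Lemma \ref{pos_lem}. Thus $\fK\in {\cal C}$. Moreover, ${\cal C}$
is the closed convex hull of a compact subset of a Banach space, and any such hull
is compact (Mazur's theorem). Being convex, ${\cal C}$ is connected.

Lastly, suppose that $\sum_{i=1}^N\alpha_i f_{\Gamma_i}=0$ a.e., where
$7/8\le\Gamma_1<\ldots<\Gamma_N\le 1$ and $N\ge 2$. The open set
$\{w>0,\ \Gamma_{N-1}<\beta<\Gamma_N\}$ is not empty, because $\beta=r^4$
and $w=(1-r^2)^2$ at $(x, v)=(re_1, re_2)$. On this set $f_{\Gamma_N}$ is positive
and the other $f_{\Gamma_i}$ vanish. Hence $\alpha_N=0$, and by induction
the $f_\Gamma$ are linearly independent. So ${\cal C}$ contains simplices
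of every dimension with $\fK$ as a vertex.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
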